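\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\I}{\mathrm I}
\newcommand{\sT}{\mathsf T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\dtv}{\delta_{\mathrm{TV}}}
\newcommand{\dloc}{\delta_{\mathrm{loc}}}
\newcommand{\hD}{\widehat D}
\newcommand{\tY}{\widetilde Y}
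\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf\large LOCAL LIMIT THEOREMS FOR\\ NON-LOCAL OCCUPANCY STATISTICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local central limit theorems for integer valued statistics of a Poisson sample, with no assumption of local dependence. The statistic must have bounded, aperiodic increments, and must be submodular or have second differences controlled by a submodular function. The error is then bounded using only the mean of that function. It has the classical order $\sigma^{-2}$ for all but an arbitrarily small proportion of sample sizes, and a law of large numbers with a differentiable limit implies a local limit theorem. For monotone submodular statistics, we find a condition on the mean that is necessary and sufficient both for asymptotic normality and for approximation in total variation. Applications include the rank of a random sample from an arbitrary matroid, sparse random matrices, Betti numbers of random complexes, and the number of clusters in a germ--grain model at every intensity. The proofs combine Stein's method with repeated integration by parts.
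\end{abstract}

\section{Introduction}

Let $W$ be a sum of independent copies of an aperiodic integer valued random variable with three moments, and let $\mu$ and $\sigma^2$ be its mean and variance. The local central limit theorem (LCLT) states that
\begin{equation}\label{classical}
 \sup_{k\in\Z}\Bigl|\pr(W=k)-\frac1{\sigma\sqrt{2\pi}}\,e^{-(k-\mu)^2/(2\sigma^2)}\Bigr| = O(\sigma^{-2});
\end{equation}
see \citet[Chapter VII]{Pet}. This order cannot in general be improved, and we call it the \emph{classical rate}. Under dependence, it was obtained by \citet{HJ} for the number of occupied urns. \citet{BBR} obtained it, up to logarithmic factors, for degree counts in sparse Erd\H os--R\'enyi graphs and in germ--grain models.

Those statistics count locations with a given number of occupants, so the effect of a new occupant can be read off from its neighbourhood. Many natural statistics of the same models do not have this property. We consider random variables of the form
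\[
 W=f(S_t),
\]
where $S_t$ is a Poisson sample of occupants with expected size $t$, and we have in mind examples such as
\begin{enumerate}
\item \emph{ranks}, where the occupants are vectors, or elements of a matroid, and $W$ is the dimension of their span;
\item \emph{Betti numbers}, where the occupants are the faces of a random simplicial complex;
\item \emph{cluster counts}, where the occupants are the germs of a germ--grain model, and $W$ is the number of connected components.
\end{enumerate}
Here the effect of a new occupant depends on the whole configuration, and the models have phase transitions.

There are three main routes to an LCLT under dependence. The first starts from a central limit theorem and adds a smoothness estimate, as in \citet{McD}, \citet{PP} and \citet{RR}. It needs the central limit theorem as an input, and gives either no rate or one weaker than in \eqref{classical}. The second estimates the characteristic function, using the algebraic form of the statistic; see \citet{CHZ} for a recent example. The third is the version of Stein's method in \citet{BRR} and \citet{BBR}. It needs a certain conditional expectation, of mean $\sigma^2$, to have fluctuations of order about $\sigma$, and this is verified by writing it in terms of local statistics. Second order Poincar\'e inequalities \citep{Cha,LPS,TY} give global approximations for general functionals, but they too are usually applied by proving some form of decay of dependence.

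We replace locality by a sign condition. A function is \emph{submodular} if the gain from a new occupant can only decrease when others are added. Its second differences then all have the same sign, so their $L^1$ norm is determined by the second derivative of the mean $\rho(t)=\E f(S_t)$. If the increments of $f$ are bounded, then $\rho'$ is bounded and monotone, and so $|\rho''(t)|=O(1/t)$ for most $t$, however complicated $f$ may be. Our main result, Theorem~\ref{main}, bounds the error in \eqref{classical} by
\[
 C\bigl(t^{-1}+|\rho''(t)|\bigr),
\]
plus a term that is exponentially small away from the places where $\rho'$ falls abruptly. It also covers differences of submodular functions, and functions that are submodular apart from a local interaction. Under an aperiodicity condition, it has the following consequences.
\begin{itemize}
\item The LCLT holds at the classical rate for all $t\in[T,2T]$ outside a set of measure $\eps T$, with a constant that does not depend on the structure of $f$ (Corollary~\ref{most}).
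\item If the rescaled means converge, then the LCLT holds at every point where the limit is differentiable (Corollary~\ref{lln}). Known laws of large numbers thus become local limit theorems.
\item If $f$ is monotone and submodular, then $W$ is asymptotically normal if and only if $t^{1/2}\rho''(t)\to0$, and in that case the approximation holds in total variation (Theorem~\ref{iff}).
\end{itemize}
Some values of $t$ have to be excluded: if $f(S)=\min(|S|,k)$ and $t=k$, then $W$ has an atom of mass about $1/2$.

Several ideas in the proof come from elsewhere. Stein's method was combined with integration by parts on Poisson space by \citet{PSTU}, and, for integer valued functionals, by \citet{Pec}. Integration by parts is iterated on Wiener space by \citet{NP}, and a criterion for normality in terms of the third moment appears, for quadratic variations, in \citet{NV}. Deducing the concentration of a derivative from convexity is a familiar device in statistical mechanics. The main new step is an inequality for the \emph{weighted} point probabilities $\E[B\,\I\{W=k\}]$, Lemma~\ref{boot}, which we apply three times. It needs no smoothness estimate for conditional distributions. It also reaches the classical rate when the fluctuations mentioned above are as large as $\sigma^{3/2}$, which is all that submodularity provides.

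Our results are for Poisson samples, which include models with independently present edges or faces. We do not treat samples of fixed size or unbounded increments.

Section~\ref{sec:stein} states the general theorems, and Section~\ref{sec:app} the applications. The applications are proved in Section~\ref{sec:appproofs}, and the general theorems in Section~\ref{sec:proofs}. Section~\ref{sec:aux} collects three standard facts about Poisson processes.

\section{Stein's method}\label{sec:stein}

\subsection{Stein's method for LCLTs}

As in \citet{Rol} and \citet{BBR}, we approximate by the translated Poisson distribution $\TP(\mu,\sigma^2)$. This is the law of $s_0+\Po(m)$, where $s_0:=\lfloor\mu-\sigma^2\rfloor$ and $m:=\mu-s_0\in[\sigma^2,\sigma^2+1)$. For an integer valued $W$ with mean $\mu$ and variance $\sigma^2$, write $p_*$ for the probability function of $\TP(\mu,\sigma^2)$, and set
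\[
 \dtv(W):=\frac12\sum_{k\in\Z}|\pr(W=k)-p_*(k)|,\qquad
 \dloc(W):=\sup_{k\in\Z}|\pr(W=k)-p_*(k)|.
\]
For $\sigma\ge1$, $p_*$ is uniformly within $O(\sigma^{-2})$ of the normal density \citep[Lemma~2.1]{BBR}. Hence \eqref{classical} is equivalent to $\dloc(W)=O(\sigma^{-2})$.

Let $(\cX,\nu)$ be a probability space. A \emph{configuration} $S$ is a finite multiset in $\cX$, and $|S|$ is its size. All functions of configurations are assumed to be measurable, and we write
\[
 D_xf(S):=f(S+x)-f(S),\qquad D^2_{xy}f:=D_xD_yf=D_yD_xf .
\]
Let $\eta$ be a Poisson process on $\cX\times[0,\infty)$ with intensity $dz=\nu(dx)\,ds$, where $z=(x,s)$. We think of $s$ as time. Let $S_t$ be the configuration of points arriving before time $t$, and let $\cF_t$ be the sigma algebra generated by these points and their arrival times. For a functional $F$ of $\eta$, set
\[
 D_zF:=F(\eta+\delta_z)-F(\eta),\qquad \hD_zF:=\E[D_zF\mid\cF_s],\qquad
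 \|DF\|:=\E\int|D_zF|\,dz .
\]
Conditional expectations given $\cF_s$ are always defined by integrating out the points arriving from time $s$ on.

Now let $W=f(S_t)$, where $f$ is integer valued and $|D_xf|\le b$ for an integer $b\ge1$. Then $\sigma^2\le b^2t$, by Lemma~\ref{cov}. With $X\sim\nu$ independent of $\eta$, our aperiodicity condition is
\begin{equation}\label{aper}
 \E\bigl[1-\cos\bigl(\xi D_Xf(S_t)\bigr)\bigr]\ \ge\ \theta\xi^2\qquad\text{for all }|\xi|\le\pi,
\end{equation}
where $\theta>0$. It holds with $\theta=p/5$ if $\pr(|D_Xf(S_t)|=1)\ge p$. For $1\le|j|\le b$, define
\[
 u_z:=\hD_zW,\qquad \Gamma_j:=\int u_z\,\I\{D_zW=j\}\,dz,\qquad \Lambda_j:=\int\I\{D_zW=j\}\,dz,
\]
noting that $|\Gamma_j|\le b\Lambda_j\le bt$. Let $Y$ be the vector with the $4b$ components $\Gamma_j-\E\Gamma_j$ and $\Lambda_j-\E\Lambda_j$, and let
\[
 H:=\sum_i\|DY_i\|,\qquad V:=\E|Y|^2 .
\]
The first theorem makes no use of submodularity.

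\begin{theorem}\label{general}
Suppose that $t\ge1$, that \eqref{aper} holds, and that $\sigma^2\ge\theta t$. There are constants $C,\eps_0>0$, depending only on $b$ and $\theta$, such that
\begin{align*}
 \dtv(W)&\le C\bigl(t^{-1/2}+Ht^{-3/2}+Vt^{-2}\bigr),\\
 \dloc(W)&\le C\bigl(t^{-1}+Ht^{-2}+Vt^{-5/2}+\pr(|Y|>\eps_0t)\bigr).
\end{align*}
\end{theorem}

\begin{remark}
The classical rate follows if $H=O(t)$, $V=O(t^{3/2})$ and $\pr(|Y|>\eps_0t)=O(1/t)$. A single integration by parts would give $V^{1/2}/t$ in the total variation bound, and so would require $V=O(t)$.
\end{remark}

\subsection{Submodular control}

A function $\phi$ is submodular if $D^2_{xy}\phi\le0$ for all $x,y$. For $\ell\ge0$, we say that $f$ is \emph{$(b,\ell)$-controlled} by the real function $\phi$ if $|D_xf|\le b$ and $|D_x\phi|\le b$ for all $x$, and if
\begin{equation}\label{control}
 \int|D^2_{xy}f(S)|\,\nu(dx)\ \le\ \ell-\int D^2_{xy}\phi(S)\,\nu(dx)\qquad\text{for all $y$ and $S$.}
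\end{equation}
A submodular $f$ satisfies \eqref{control} with $\phi=f$ and $\ell=0$. A difference $\phi_1-\phi_2$ of submodular functions satisfies it with $\phi=\phi_1+\phi_2$ and $\ell=0$. The constant $\ell$, which will be of order $1/t$, allows for a local interaction of either sign. Define
\[
 \rho(t):=\E\phi(S_t),\qquad \psi(t):=\ell t-\rho'(t),\qquad \omega(t,h):=\psi(t+h)-\psi(t-h).
\]
We shall see that $\psi$ is non-decreasing and that $|\rho'|\le b$. Our main result bounds the error in terms of $\psi$ alone.

\begin{theorem}\label{main}
Let $f$ be integer valued and $(b,\ell)$-controlled by $\phi$, and let $W=f(S_t)$. Suppose that $t\ge1$, that $\ell t\le b$, that \eqref{aper} holds, and that $\sigma^2\ge\theta t$. There are constants $C,c_0>0$, depending only on $b$ and $\theta$, such that
\[
 \dtv(W)\le C\bigl(t^{-1/2}+t^{1/2}\psi'(t)\bigr),
\]
and such that, for any $0<h\le t$ with $\omega(t,h)\le c_0$,
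\[
 \dloc(W)\le C\bigl(t^{-1}+\psi'(t)+e^{-c_0h^2/t}\bigr).
\]
\end{theorem}

In the two corollaries, the lower bound on the variance is part of the conclusion.

\begin{corollary}\label{most}
Given $b$, $\theta$ and $\eps>0$, there is a constant $C$ with the following property. Let $T\ge1$, and let $f$ be integer valued and $(b,\ell)$-controlled, with $2\ell T\le b$. Then there is a subset of $[T,2T]$ of Lebesgue measure at most $\eps T$ such that, for every other $t\in[T,2T]$ at which \eqref{aper} holds, $W=f(S_t)$ satisfies
\begin{equation}\label{rate}
 \sigma^2\ge t/C,\qquad \dtv(W)\le C\sigma^{-1},\qquad \dloc(W)\le C\sigma^{-2}.
\end{equation}
\end{corollary}

In statements about sequences, the space $(\cX,\nu)$ may depend on $n$.

\begin{corollary}\label{lln}
Let $f_n$ be integer valued and $(b,b/n)$-controlled by $\phi_n$. Suppose that $n^{-1}\E\phi_n(S_{an})\to\varrho(a)$ for all $a$ near $a_0>0$, and that $\varrho$ is differentiable at $a_0$. Let $t_n/n\to a_0$, and suppose that $f_n$ satisfies \eqref{aper} at $t_n$, with $\theta$ fixed. Then $W_n=f_n(S_{t_n})$ has variance $\sigma_n^2\asymp n$, and
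\begin{equation}\label{lclt}
 \dtv(W_n)\to0,\qquad \sigma_n\dloc(W_n)\to0 .
\end{equation}
\end{corollary}

For monotone submodular functions, the term involving $\psi'=-\rho''$ measures the only obstruction to normality.

\begin{theorem}\label{iff}
Let $f_n$ be integer valued and submodular, with $0\le D_xf_n\le b$, and write $\rho_n(t)=\E f_n(S_t)$. Let $t_n\to\infty$, and suppose that $f_n$ satisfies \eqref{aper} at $t_n$, with $\theta$ fixed. Let $W_n=f_n(S_{t_n})$ have mean $\mu_n$ and variance $\sigma_n^2$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $t_n^{1/2}\rho_n''(t_n)\to0$;
\item[(b)] $\dtv(W_n)\to0$;
\item[(c)] $(W_n-\mu_n)/\sigma_n$ converges in distribution to the standard normal;
\item[(d)] $\sigma_n^{-3}\,\E(W_n-\mu_n)^3\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Local statistics correspond to $\phi=0$, when $\psi'=\ell$ and no value of $t$ is exceptional. For instance, take the occupants to be the edges of $G(n,\lambda/n)$, and let $f$ count the vertices of degree $d$. Then $D^2_{xy}f=0$ unless the edges $x$ and $y$ meet, so that $\ell=O(1/n)$. Also $|D_Xf|=1$ if $X$ is absent and its ends have degrees $d$ and $d+1$. Theorem~\ref{main} and Lemma~\ref{var}(i) thus give \citet[Theorem~3.1]{BBR} without the logarithmic factor.
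\end{remark}

\section{Applications}\label{sec:app}

Consider a model indexed by its size $n$ and by a density $c$. We say that the \emph{LCLT holds at $c$} if $\sigma_n^2$ has the order of the expected number of occupants and \eqref{lclt} holds. We say that the \emph{classical rate holds for most $c$} in an open interval if, for every compact subinterval $J$ and every $\eps>0$, there is a $C$ such that, for all large $n$, the set of $c\in J$ at which \eqref{rate} fails has measure at most $\eps$. This set may depend on $n$.

\subsection{Matroids and sparse random matrices}

Call $f$ a \emph{rank function} if it is submodular, $f(\emptyset)=0$, and $D_xf\in\{0,1\}$. The rank of a matroid is one, and the number of occupied urns is the simplest special case. Other examples are the rank of a matrix whose rows are drawn from any distribution over any field, the rank of a graph in a generic rigidity matroid, and the largest number of balls that can be put into distinct urns when each ball comes with a list of permitted urns.

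\begin{theorem}\label{matroid}
Given $p,\eps>0$, there is a constant $C$ such that, for every rank function $f$, every $\nu$ and every $T\ge1$ with $\pr(D_Xf(S_{2T})=1)\ge p$, the bounds \eqref{rate} hold for all $t\in[T,2T]$ outside a set of measure $\eps T$.
\end{theorem}

The hypothesis says only that the sample does not yet span almost everything. When the limit of the mean is known, we can also treat individual densities. Fix $k\ge3$. Let $y=y_k(c)$ be the largest root in $[0,1]$ of $y=1-e^{-cy^{k-1}}$, and set
\[
 G_k(c):=cy^{k-1}-(1-1/k)\,cy^k-y,\qquad c_k:=\inf\{c>0\colon G_k(c)>0\}.
\]
Let $A_n$ be a matrix over a fixed finite field, with $n$ columns and $\Po(cn/k)$ independent rows. Each row has $k$ non-zero entries in uniformly chosen positions, with values drawn from a fixed permutation invariant distribution. Over $\F_2$, this is random $k$-XORSAT. \citet{ACGM} show that, in probability,
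\begin{equation}\label{ranklimit}
 n^{-1}\operatorname{rank}A_n\ \to\ c/k-G_k(c)\,\I\{c>c_k\},\qquad c\ne c_k .
\end{equation}
For $\F_2$, see also \citet{CFP} and the recent work of \citet{CR}. We know of no earlier LCLT for the rank when $c>c_k$.

\begin{theorem}\label{matrix}
For $W_n=\operatorname{rank}A_n$, the LCLT holds at every $c\ne c_k$, and the classical rate holds for most $c>0$.
\end{theorem}

\subsection{Random simplicial complexes}

Fix $d\ge2$. The Linial--Meshulam complex $Y_d(n,p)$ has $n$ vertices and all faces of dimension less than $d$, and it contains each $d$-face independently with probability $p=c/n$. Write $\beta_{d-1}$ and $\beta_d$ for its Betti numbers over a field $\F$. \citet{LP} show that the threshold for real homology is $c_d^*=c_{d+1}$, and that, for $\F=\R$, in probability,
\begin{equation}\label{bettilimit}
 \beta_d\Big/\binom nd\ \to\ G_{d+1}(c)\,\I\{c>c^*_d\},\qquad c\ne c_d^* .
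\end{equation}
Again, we know of no earlier LCLT in this regime.

\begin{theorem}\label{betti}
For $\F=\R$, the LCLT holds for $\beta_{d-1}$ at every $c\ne c_d^*$, and for $\beta_d$ at every $c>c_d^*$. Over any field, the classical rate holds for $\beta_{d-1}$ for most $c>0$, and for $\beta_d$ for most $c>c_d^*$.
\end{theorem}

\subsection{Germ--grain models}

Fix $d\ge1$ and $r>0$. Place germs according to a Poisson process of intensity $\lambda$ on the $d$-dimensional cubic torus of volume $n$, and join two germs if they are at distance at most $r$. Let $K_n$ be the number of clusters. A central limit theorem for the number of clusters is given in \citet[Chapter~13]{Pen}, and \citet{PP} prove an LCLT, without a rate, when the number of germs is fixed. The next theorem includes the critical intensity for percolation.

\begin{theorem}\label{germ}
For every $\lambda>0$, we have $\sigma^2:=\Var K_n\asymp n$, and
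\[
 \dtv(K_n)=O\Bigl(\frac{\log\log\sigma}{\sigma}\Bigr),\qquad
 \dloc(K_n)=O\Bigl(\frac{\log\log\sigma}{\sigma^2}\Bigr).
\]
Moreover, the classical rate holds for most $\lambda>0$.
\end{theorem}

\section{Proofs of the applications}\label{sec:appproofs}

In each model, $t$ is a bi-Lipschitz function of the density on compact intervals, after rescaling. The assertions about most densities therefore follow from Corollary~\ref{most}, applied to a bounded number of intervals $[T,2T]$, once \eqref{control} and \eqref{aper} have been checked.

\subsection{Matroids and sparse random matrices}

\begin{proof}[Proof of Theorem \ref{matroid}]
A rank function is $(1,0)$-controlled by itself. Since $\pr(D_Xf(S_t)=1)$ is non-increasing in $t$, \eqref{aper} holds on $[T,2T]$ with $\theta=p/5$. Now apply Corollary~\ref{most}.
\end{proof}

\begin{lemma}\label{smooth}
On $(c_k,\infty)$, the function $G_k$ is differentiable and positive.
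\end{lemma}

\begin{proof}
With $y=1-e^{-w}$, the positive roots of $y=1-e^{-cy^{k-1}}$ correspond to the solutions of $c=w(1-e^{-w})^{1-k}$. The right hand side tends to infinity as $w\to0$ and as $w\to\infty$. Its derivative vanishes only where $(e^w-1)/w=k-1$, which happens at a single point. Let $c^\star$ be its minimum value. For $c<c^\star$ we have $y=0$ and $G_k(c)=0$, so that $c_k\ge c^\star$. For $c>c^\star$, the largest root is a smooth function of $c$, and implicit differentiation gives $G_k'(c)=y^k/k>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Let $\nu$ be the distribution of a row, let $f=\phi$ be the rank, and take $t=cn/k$. A new row increases the rank if its first non-zero entry lies in an empty column, which has probability $e^{-c}$. This gives \eqref{aper}. Since the rank is at most $n$, \eqref{ranklimit} also holds in mean, and the limit is differentiable at every $c\neq c_k$, by Lemma~\ref{smooth}. Now apply Corollaries~\ref{most} and~\ref{lln}.
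\end{proof}

\subsection{Random simplicial complexes}

\begin{proof}[Proof of Theorem \ref{betti}]
Let $\nu$ be uniform on the $M=\binom n{d+1}$ possible $d$-faces, and let $t=-M\log(1-p)$. The set of distinct faces in $S_t$ then has the law of the set of $d$-faces of $Y_d(n,p)$, and $t/\binom nd\to c/(d+1)$. Let $\phi(S)$ be the rank over $\F$ of the boundaries of the faces in $S$, and let $\kappa(S)$ be the number of distinct faces in $S$. Then
\[
 \beta_{d-1}=\binom{n-1}d-\phi,\qquad \beta_d=\kappa-\phi .
\]
Since $\phi$ is a rank function and $|D^2_{xy}\kappa|\le\I\{x=y\}$, both Betti numbers are $(1,1/M)$-controlled by $\phi$.

The face $X$ increases the rank if a specified $(d-1)$-face of $X$ lies in no face of $S_t$. This has probability $(1-p)^{n-d}\to e^{-c}$, which gives \eqref{aper} for $\beta_{d-1}$. For $\beta_d$, we have $\pr(D_X\beta_d=1)=1-p-\rho'(t)$, and this is non-decreasing in $t$ apart from the term $p=o(1)$. Write $\rho_\R$ for $\rho$ when $\F=\R$. The function $\rho$ is concave with $\rho(0)=0$, and the rank of an integer matrix over any field is at most its real rank. Hence, for $c>c_d^*$, by \eqref{bettilimit} and Lemma~\ref{smooth},
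\[
 \rho'(t)\le\frac{\rho(t)}t\le\frac{\rho_\R(t)}t\ \to\ 1-\frac{d+1}c\,G_{d+1}(c)<1 .
\]
This gives \eqref{aper} for $\beta_d$, uniformly on compact subsets of $(c_d^*,\infty)$.

Corollary~\ref{most} now proves the second assertion. For the first, \eqref{bettilimit} shows that $\rho_\R(t)/\binom nd$ converges to a limit that is differentiable at every $c\neq c_d^*$. As $|\rho_\R'|\le1$, changing $t$ by $o(n^d)$ does not affect the limit. We can therefore apply Corollary~\ref{lln}, with $\binom nd$ in place of $n$.
\end{proof}

\subsection{Germ--grain models}

Let $\nu$ be uniform on the torus, let $t=\lambda n$, and let $f(S)$ be the number of clusters of $S$. Let $v$ be the volume of a ball of radius $r$, and take $n$ large enough for such a ball to embed in the torus. Constants in this section may depend on $d$, on $r$, and on a compact subinterval of $(0,\infty)$ containing $\lambda$.

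\begin{lemma}\label{germcontrol}
The function $f$ is $(3^d,2v/n)$-controlled by $\phi=-f$. Moreover, $\pr(D_Xf(S_t)=1)=e^{-\lambda v}$, and $\sigma^2\asymp n$.
\end{lemma}

\begin{proof}
We have $D_xf=1-n_x$, where $n_x$ is the number of clusters with a germ within distance $r$ of $x$. Germs in distinct clusters are more than $r$ apart, so $n_x\le3^d$. Also $n_x=0$ with probability $e^{-\lambda v}$. Adding a germ $y$ at distance more than $r$ from $x$ can only merge the clusters counted by $n_x$, so that $D^2_{xy}f\ge0$. For any $y$, $n_x$ increases by at most one, so that $D^2_{xy}f\ge-1$. Hence $|D^2_{xy}f|\le D^2_{xy}f+2\,\I\{\operatorname{dist}(x,y)\le r\}$, which gives \eqref{control}.

For the variance, let $t-\delta n\le s<t$, and suppose that $S_s$ has no germ within distance $r$ of $x$. This has probability at least $e^{-\lambda v}$, and it implies that $u_{(x,s)}\ge e^{-\delta v}-3^d(1-e^{-\delta v})\ge1/2$, if $\delta<\lambda$ is a small enough constant. By Lemma~\ref{cov}, $\sigma^2=\E\int u_z^2\,dz\ge\delta ne^{-\lambda v}/4$.
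\end{proof}

The next lemma uses the fluctuation argument of \citet{AKN}.

\begin{lemma}\label{germcurv}
We have $\psi'(t)\le Cn^{-1}\log\log n$.
\end{lemma}

\begin{proof}
Add a germ at the origin. Let $\tau$ be the size of its cluster, and let $U$ be the volume of the union of the balls of radius $r$ around the germs of that cluster. By the Mecke formula, $\E K_n=\lambda n\,\chi(\lambda)$, where
\[
 \chi(\lambda):=\E[1/\tau]=\sum_{k\ge0}\frac{\lambda^k}{(k+1)!}\int\I\bigl\{\{0,x_1,\dots,x_k\}\text{ is connected}\bigr\}\,e^{-\lambda U}\,dx_1\cdots dx_k .
\]
Since $U\le n$, we may differentiate term by term. With $M:=\tau-1-\lambda U$, this gives
\[
 \chi'=\lambda^{-1}\E[M/\tau],\qquad \chi''=\lambda^{-2}\E[(M^2-\tau+1)/\tau].
\]
Now $\psi'(t)=n^{-1}(2v+2\chi'+\lambda\chi'')$, and $|M|/\tau\le1+\lambda v$. It is therefore enough to show that $\E[M^2/\tau]\le C\log\log n$.

Explore the cluster one germ at a time. At step $i\le\tau$, reveal the part of the ball around the current germ that has not been seen before. It has volume $v_i\le v$ and, given the past, it contains $\xi_i\sim\Po(\lambda v_i)$ new germs. Thus $M_i:=\sum_{j\le i\wedge\tau}(\xi_j-\lambda v_j)$ is a martingale with $M_\tau=M$ and $\E M^2=\lambda\E U\le\lambda n$. In particular, $\E[\tau^{-1}M^2\,\I\{\tau>n\}]\le\lambda$.

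On $\{\tau\le n\}$, we have $M^2/\tau\le2\max_{0\le l\le\lceil\log_2n\rceil}Z_l^2$, where $Z_l:=2^{-l/2}\max_{i\le2^l}|M_i|$. For $|\alpha|\le1$, the process $\exp(\alpha M_i-\lambda v\alpha^2i)$ is a supermartingale. Taking $|\alpha|=\min\{1,2^{-l/2}y/(2\lambda v)\}$ in the maximal inequality gives
\[
 \pr(Z_l\ge y)\le2e^{-y^2/(4\lambda v)}+2e^{-2^{l/2}y/2}.
\]
For $y\ge1$, it follows that $\pr(\max_lZ_l\ge y)\le C(\log n)\,e^{-y^2/(4\lambda v)}+Ce^{-y/2}$. Hence $\E\max_lZ_l^2\le C\log\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{germ}]
By Lemma~\ref{germcurv}, $\omega(t,n^{3/4})\to0$. The bounds now follow from Theorem~\ref{main} with $h=n^{3/4}$ and the two lemmas. The last assertion follows from Lemma~\ref{germcontrol} and Corollary~\ref{most}.
\end{proof}

\section{Proofs of the general theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{general}}

Here $C$ denotes constants depending only on $b$ and $\theta$. For functions on $\Z$, we write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the usual norms, $\sT g(w):=g(w+1)$, $\Delta:=\sT-1$ and $\nabla_j:=\sT^j-1$.

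We first recall the Stein--Chen equation. For $A\subseteq\Z$, let $g=g_A$ vanish on $\{w\le s_0\}$ and solve
\begin{equation}\label{steineq}
 m\Delta g(w)-(w-\mu)g(w)=\bigl(\I\{w\in A\}-p_*(A)\bigr)\,\I\{w\ge s_0\},\qquad w\in\Z .
\end{equation}
By \citet[Lemma~1.1.1]{BHJ},
\begin{equation}\label{factorsTV}
 \|g_A\|_\infty\le m^{-1/2},\qquad\|\Delta g_A\|_\infty\le m^{-1}.
\end{equation}
The proof of that lemma shows that, for $k\ge s_0$, $g_{\{k\}}$ is non-positive and non-increasing up to $k$, and non-negative and non-increasing from $k+1$ on. For $k<s_0$, it is zero. Hence
\begin{equation}\label{factorsloc}
 \|g_{\{k\}}\|_\infty\le m^{-1},\qquad\|\Delta g_{\{k\}}\|_1\le2m^{-1}.
\end{equation}

Let $N:=|S_t|$, and let $\tY$ be the vector $Y$ with the two further components $W-\mu$ and $N-t$. By Lemma~\ref{conc},
\begin{equation}\label{sixth}
 \E(W-\mu)^6+\E(N-t)^6\le Ct^3 .
\end{equation}
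For a random variable $B$, define $p_B(k):=\E[B\,\I\{W=k\}]$. The following inequality is the main step.

\begin{lemma}\label{boot}
Let $B$ be an $\cF_t$-measurable functional with all moments finite and $\|DB\|<\infty$. Then
\begin{align}
 \|p_B-(\E B)p_*\|_1&\le\frac Ct\Bigl(\sum_i\|p_{B\tY_i}\|_1+t^{1/2}\|DB\|+(\E B^2)^{1/2}\Bigr),\label{boot1}\\
 \|p_B-(\E B)p_*\|_\infty&\le\frac Ct\Bigl(\sum_i\|p_{B\tY_i}\|_\infty+\|DB\|+(\E B^2)^{1/2}\Bigr).\label{bootinf}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: two identities.} For bounded $g$, we have
\[
 D_z\bigl(Bg(W)\bigr)=B\sum_j\I\{D_zW=j\}\nabla_jg(W)+(D_zB)\,g(W+D_zW).
\]
Use Lemma~\ref{cov} to compute the covariance of $Bg(W)$ with $W$ and with $N$. Since $|u_z|\le b$, and since $\hD_zN=1$ for $s<t$, we obtain
\begin{align}
 \Bigl|\E\Bigl[B\Bigl\{\sum_j\Gamma_j\nabla_jg(W)-(W-\mu)g(W)\Bigr\}\Bigr]\Bigr|&\le b\|g\|_\infty\|DB\|,\label{id1}\\
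 \Bigl|\E\Bigl[B\Bigl\{\sum_j\Lambda_j\nabla_jg(W)-(N-t)g(W)\Bigr\}\Bigr]\Bigr|&\le\|g\|_\infty\|DB\|.\label{id2}
\end{align}

\emph{Step 2: reducing the jumps to unit size.} Define Laurent polynomials $G$ and $L$ by
\[
 (\zeta-1)G(\zeta)=\sum_j(\E\Gamma_j)(\zeta^j-1),\qquad(\zeta-1)L(\zeta)=\sum_j(\E\Lambda_j)(\zeta^j-1).
\]
They involve only powers between $-b$ and $b$, and their coefficients are bounded by $Ct$. Also $G(1)=\E\int u_zD_zW\,dz=\sigma^2$. Choose $\alpha=\pm1/(2b)$ with $\alpha L(1)\ge0$, and set $P:=L+\alpha G$. Then $|P(1)|\ge\theta t/(2b)$. Since $|\Gamma_j|\le b\Lambda_j$, condition \eqref{aper} gives, for $|\xi|\le\pi$,
\[
 -\operatorname{Re}\bigl\{(e^{i\xi}-1)P(e^{i\xi})\bigr\}=\sum_j(\E\Lambda_j+\alpha\E\Gamma_j)(1-\cos j\xi)\ \ge\ \tfrac12\theta t\xi^2,
\]
and so $|P(e^{i\xi})|\ge\theta t|\xi|/2$. As $P(e^{i\xi})$ is $Ct$-Lipschitz in $\xi$, these two lower bounds show that $|P|\ge t/C$ on the unit circle. Now $(G(\zeta)-\sigma^2)/(\zeta-1)$ is a Laurent polynomial, so
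\[
 Q(\zeta):=\frac{G(\zeta)-\sigma^2}{(\zeta-1)P(\zeta)}
\]
and its derivative are bounded by $C$ on the unit circle. By Parseval's identity and Cauchy--Schwarz, its Fourier coefficients $q_l$, which are real, satisfy $\sum_l|q_l|\le C$. For bounded $g$, put $g_1:=\sum_lq_l\sT^l\Delta g$. Then $\|g_1\|_\infty\le C\|g\|_\infty$, and
\begin{equation}\label{cancel}
 G(\sT)\Delta g-P(\sT)\Delta g_1=\sigma^2\Delta g .
\end{equation}

\emph{Step 3: Stein's equation.} Apply \eqref{id1} to $g-\alpha g_1$ and \eqref{id2} to $g_1$, and subtract. Write each $\Gamma_j$ and $\Lambda_j$ as its mean plus a component of $Y$. By \eqref{cancel}, the means contribute $\sigma^2\Delta g(W)$, and we find that
\begin{equation}\label{combined}
 \Bigl|\E\Bigl[B\Bigl\{\sigma^2\Delta g(W)-(W-\mu)g(W)+\sum_i\tY_i\,e_i(W)\Bigr\}\Bigr]\Bigr|\le C\|g\|_\infty\|DB\|.
\end{equation}
The functions $e_i$ attached to $\Gamma_j-\E\Gamma_j$, $\Lambda_j-\E\Lambda_j$, $W-\mu$ and $N-t$ are, respectively, $\nabla_j(g-\alpha g_1)$, $-\nabla_jg_1$, $\alpha g_1$ and $g_1$. Each is the convolution of $\Delta g$ with a sequence of $\ell^1$ norm at most $C$. Hence $\|e_i\|_\infty\le C\|\Delta g\|_\infty$ and $\|e_i\|_1\le C\|\Delta g\|_1$.

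Take $g=g_A$. Replacing $\sigma^2$ by $m$ in \eqref{combined} costs at most $\E|B|/m$. By \eqref{sixth}, $\pr(W<s_0)\le\pr(|W-\mu|>\sigma^2)\le Ct^{-3}$, so dropping the last indicator in \eqref{steineq} costs at most $Ct^{-3/2}(\E B^2)^{1/2}$. Therefore
\[
 \Bigl|\sum_{k\in A}\bigl\{p_B(k)-(\E B)p_*(k)\bigr\}\Bigr|\le\sum_i\sum_{w}|e_i(w)|\,|p_{B\tY_i}(w)|+C\|g_A\|_\infty\|DB\|+\frac Ct(\E B^2)^{1/2}.
\]
Since $m\ge\theta t$, \eqref{boot1} follows from \eqref{factorsTV}, and \eqref{bootinf} follows from \eqref{factorsloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The components of $\tY$ have mean zero, and
\[
 \sum_i\|D\tY_i\|\le H+Ct,\qquad\E|\tY|^2\le V+Ct,\qquad\E|\tY|^4\le Ct^4 .
\]
Apply \eqref{boot1} with $B=1$, and then with $B=\tY_i$. This gives
\[
 \dtv(W)\le\frac Ct\Bigl(1+\sum_i\|p_{\tY_i}\|_1\Bigr)\le\frac C{t^2}\bigl(\E|\tY|^2+t^{1/2}(H+t)\bigr),
\]
which is the first bound. In the same way, with $R:=\|p_{|\tY|^2}\|_\infty<\infty$, two applications of \eqref{bootinf} give
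\begin{equation}\label{twice}
 \dloc(W)\le Ct^{-2}(R+H+t).
\end{equation}

To bound $R$, we apply \eqref{bootinf} a third time, with $B=|\tY|^2$. We have $|D_z(\tY_i^2)|\le|D_z\tY_i|(2|\tY_i|+|D_z\tY_i|)$. The components of $Y$ and their differences are bounded by $2bt$, and the other two components have differences bounded by $b$. Hence $\|DB\|\le C(tH+t^{3/2})$. Since $\|p_*\|_\infty\le Ct^{-1/2}$, we obtain
\begin{equation}\label{thrice}
 R\le C\bigl(t^{-1/2}V+H+t\bigr)+C_1t^{-1}\|p_{|\tY|^3}\|_\infty,
\end{equation}
where $C_1\ge1$ depends only on $b$ and $\theta$. Set $\eps_0:=1/(4C_1)$, and let $Y^\circ:=(W-\mu,N-t)$. If $|Y|\le\eps_0t$ and $|Y^\circ|\le\eps_0t$, then $|\tY|^3\le2\eps_0t|\tY|^2$. If $|Y|>\eps_0t$ and $|Y^\circ|\le\eps_0t$, then $|\tY|^3\le Ct^3$. If $|Y^\circ|>\eps_0t$, then $|\tY|^3\le Ct^{-3}|Y^\circ|^6$. Hence, by \eqref{sixth},
\[
 \|p_{|\tY|^3}\|_\infty\le2\eps_0tR+Ct^3\,\pr(|Y|>\eps_0t)+C .
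\]
On substituting this into \eqref{thrice}, the multiple of $R$ on the right is $1/2$, and so
\[
 R\le C\bigl(t^{-1/2}V+H+t+t^2\,\pr(|Y|>\eps_0t)\bigr).
\]
Together with \eqref{twice}, this proves the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In this section, $f$ is integer valued and $(b,\ell)$-controlled by $\phi$, $t\ge1$ and $\ell t\le b$. Define
\[
 \Psi(S):=\ell|S|-\int D_x\phi(S)\,\nu(dx).
\]
Then \eqref{control} can be written as
\begin{equation}\label{potential}
 \int|D^2_{xy}f(S)|\,\nu(dx)\le D_y\Psi(S).
\end{equation}
In particular, $\Psi$ is non-decreasing. By Lemma~\ref{deriv}, $|\rho'|\le b$, $\psi(t)=\E\Psi(S_t)$ and $\psi'(t)=\E\int D_y\Psi(S_t)\,\nu(dy)\ge0$. For an interval $J$, write $\Psi_J:=|J|^{-1}\int_J\Psi(S_a)\,da$.

\begin{lemma}\label{Psi}
\begin{enumerate}
\item[(i)] If $S\subseteq S'$, then $\int|D_xf(S')-D_xf(S)|\,\nu(dx)\le\Psi(S')-\Psi(S)$.
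\item[(ii)] If $s<t$, then $\E[D_y\Psi(S_t)\mid\cF_s]\le2b(t-s)^{-1/2}$.
\item[(iii)] If $|J|\le t$, then $0\le\hD_z\Psi_J\le3b/|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add the points of $S'\setminus S$ one at a time, and use \eqref{potential}. Next, by the symmetry of $D^2\phi$, we have $D_y\Psi=\ell-\int D_x(D_y\phi)\,\nu(dx)$. Lemma~\ref{deriv} thus gives, for $a>s$,
\begin{equation}\label{key}
 \E[D_y\Psi(S_a)\mid\cF_s]=\ell-\frac{\partial}{\partial a}\E[D_y\phi(S_a)\mid\cF_s].
\end{equation}
Since $|D_y\phi|\le b$, the same lemma bounds the derivative by $b(a-s)^{-1/2}$. As $\ell\le b/t\le b(t-s)^{-1/2}$, this proves (ii). For $z=(y,s)$, $|J|\hD_z\Psi_J$ is the integral of \eqref{key} over $a\in J\cap(s,\infty)$. This is at most $\ell|J|+2b$, which proves (iii).
\end{proof}

\begin{lemma}\label{HV}
We have $H\le Ct^2\psi'(t)$ and $V\le Ct^{5/2}\psi'(t)$, where $C$ depends only on $b$.
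\end{lemma}

\begin{proof}
Let $z=(x,s)$ and $z'=(y,s')$, with $s,s'<t$. Because $f$ is integer valued,
\[
 |D_{z'}\I\{D_zW=j\}|\le|D^2_{xy}f(S_t)|,
\]
and we also have $D_{z'}u_z=\I\{s'<s\}\,\E[D^2_{xy}f(S_t)\mid\cF_s]$. Integrate over $z$, and use $|u_z|\le b$ and \eqref{potential}. For every component of $Y$, this gives
\begin{equation}\label{DY}
 \E\bigl[|D_{z'}Y_i|\bigm|\cF_{s'}\bigr]\le(b+1)\,t\,\E[D_y\Psi(S_t)\mid\cF_{s'}].
\end{equation}
Taking expectations and integrating over $z'$ gives $\|DY_i\|\le(b+1)t^2\psi'(t)$. By Lemma~\ref{cov}, $\E Y_i^2=\E\int(\hD_{z'}Y_i)^2\,dz'$. Bound both factors by \eqref{DY}, and apply Lemma~\ref{Psi}(ii) to one of them. Then
\[
 \E Y_i^2\le(b+1)^2t^2\int_0^t2b(t-s')^{-1/2}\,\psi'(t)\,ds'=4b(b+1)^2t^{5/2}\psi'(t).\qedhere
\]
\end{proof}

To bound the tail of $Y$, we compare it with an average over time, to which Lemma~\ref{conc} applies.

\begin{lemma}\label{tail}
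Given $\eps_0>0$, there are $C,c_0>0$, depending only on $b$ and $\eps_0$, such that $\pr(|Y|>\eps_0t)\le Ce^{-c_0h^2/t}$ whenever $0<h\le t$ and $\omega(t,h)\le c_0$.
\end{lemma}

\begin{proof}
Let $J:=[t-h/2,t]$, and put $\Omega:=\Psi_{[t,t+h/2]}-\Psi_{[t-h,t-h/2]}$. Since $\Psi$ is non-decreasing, $\E\Omega\le\omega(t,h)$, and Lemma~\ref{Psi}(i) gives
\begin{equation}\label{osc}
 \int|D_xf(S_t)-D_xf(S_a)|\,\nu(dx)\le\Omega\qquad\text{for all }a\in J .
\end{equation}
For $z=(x,s)$ with $s<t$, define
\[
 \bar u_z:=\frac1{|J|}\int_J\E[D_xf(S_a)\mid\cF_s]\,da,\qquad
 \bar I_j(x):=\frac1{|J|}\int_J\I\{D_xf(S_a)=j\}\,da,
\]
and let $\bar\Gamma_j:=\int_{s<t}\bar u_z\bar I_j(x)\,dz$ and $\bar\Lambda_j:=\int_{s<t}\bar I_j(x)\,dz$. By \eqref{osc}, both $|\Gamma_j-\bar\Gamma_j|$ and $|\Lambda_j-\bar\Lambda_j|$ are at most
\[
 \Xi:=bt\,\Omega+\int_0^t\E[\Omega\mid\cF_s]\,ds,\qquad\text{where}\quad\E\Xi\le(b+1)\,t\,\omega(t,h).
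\]

Let $K:=6b(b+1)t/h$. By Lemma~\ref{Psi}(iii), $|\hD_{z'}\Omega|\le6b/h$, and so $|\hD_{z'}\Xi|\le K$. Next, for $z'=(y,s')$, let
\[
 d(x):=\frac1{|J|}\int_J\I\{a>s'\}\,|D^2_{xy}f(S_a)|\,da .
\]
Then $|D_{z'}\bar I_j(x)|\le d(x)$ and $|D_{z'}\bar u_z|\le\I\{s'<s\}\,\E[d(x)\mid\cF_s]$, while $\int d(x)\,\nu(dx)\le D_{z'}\Psi_J$ by \eqref{potential}. Hence $|\hD_{z'}\bar\Gamma_j|$ and $|\hD_{z'}\bar\Lambda_j|$ are at most $(b+1)t\,\hD_{z'}\Psi_J\le K$.

Let $0<\delta\le1$. By Lemma~\ref{conc}, the $4b+1$ variables $\Xi$, $\bar\Gamma_j$ and $\bar\Lambda_j$ are all within $\delta t$ of their means, except on an event of probability at most
\[
 2(4b+1)\exp\Bigl\{-\frac{\delta^2h^2}{288\,b^2(b+1)^2\,t}\Bigr\}.
\]
Outside that event, every component of $Y$ satisfies
\[
 |Y_i|\le\Xi+\E\Xi+\delta t\le2\{(b+1)\omega(t,h)+\delta\}\,t .
\]
The lemma follows by choosing $\delta$, and then $c_0$, small enough.
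\end{proof}

Theorem~\ref{main} is obtained by substituting Lemmas~\ref{HV} and~\ref{tail} into Theorem~\ref{general}. \qed

\subsection{Proofs of Corollaries \ref{most} and \ref{lln}}

We keep the assumptions of the previous section. Taking $\xi=\pi$ in \eqref{aper} shows that
\begin{equation}\label{odd}
 \E|D_Xf(S_t)|\ge\pr\bigl(D_Xf(S_t)\text{ is odd}\bigr)\ge\pi^2\theta/2\ge4\theta .
\end{equation}

\begin{lemma}\label{var}
Let $0<h\le t$.
\begin{enumerate}
\item[(i)] If \eqref{aper} holds and $\omega(t,h)\le\theta$, then $\sigma^2\ge4\theta^2h$.
\item[(ii)] We have $t^{1/2}\psi'(t)\le\omega(t,h)+9bt^{1/2}/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $t-h\le s<t$. By Lemma~\ref{Psi}(i), $\E|D_Xf(S_t)-D_Xf(S_s)|\le\omega(t,h)$. Conditioning on $X$ and $\cF_s$ shows that $\E|u_{(X,s)}-D_Xf(S_s)|\le\omega(t,h)$ as well. With \eqref{odd}, this gives $\E|u_{(X,s)}|\ge2\theta$. Hence $\sigma^2=\int_0^t\E u_{(X,s)}^2\,ds\ge4\theta^2h$.

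For (ii), note that $\Psi_{[t-h,t]}\le\Psi(S_t)\le\Psi_{[t,t+h]}$, and that all three means lie between $\psi(t-h)$ and $\psi(t+h)$. By Lemmas~\ref{Psi}(iii) and~\ref{conc}, each of the two averages has standard deviation at most $3b(2t)^{1/2}/h$. So $\Psi(S_t)$ has standard deviation at most $\omega(t,h)+9bt^{1/2}/h$. Now apply Lemma~\ref{deriv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{most}]
The function $\psi$ increases by at most $4\ell T+2b\le4b$ on $[0,4T]$. Let $K:=12b/\eps$. By the Hardy--Littlewood maximal inequality, for all $t\in[T,2T]$ outside a set of measure $\eps T$,
\[
 \omega(t,h)\le2Kh/T\qquad\text{for all }0<h\le t .
\]
Fix such a $t$ at which \eqref{aper} holds. Then $\psi'(t)\le K/T$, and Lemma~\ref{var}(i), with $h=T\min\{1,\theta/(2K)\}$, gives $\sigma^2\ge t/C$. After reducing $\theta$ accordingly, we can apply Theorem~\ref{main} with $h=T\min\{1,c_0/(2K)\}$. Since $\sigma^2\le b^2t$, this gives \eqref{rate}.
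\end{proof}

\begin{proof}[Proof of Corollary \ref{lln}]
Take $\ell=b/n$. The condition $\ell t_n\le b$ can be met by enlarging the constant $b$ in Theorem~\ref{main} and Lemma~\ref{var}. The functions $a\mapsto ba^2/2-n^{-1}\E\phi_n(S_{an})$ have derivatives $\psi_n(an)$, and so are convex. Near $a_0$, they converge to a function that is differentiable at $a_0$. Bounding their derivatives by difference quotients, we deduce that
\[
 \lim_{\delta\to0}\ \limsup_{n\to\infty}\ \omega_n(t_n,\delta n)=0 .
\]
Lemma~\ref{var}(i) now gives $\sigma_n^2\asymp n$, and Lemma~\ref{var}(ii) gives $t_n^{1/2}\psi_n'(t_n)\to0$. Theorem~\ref{main}, with $h=\delta n$ for a small fixed $\delta$, yields \eqref{lclt}.
\end{proof}

\subsection{Proof of Theorem \ref{iff}}

We drop the index $n$, and take $\phi=f$ and $\ell=0$. Since $u_z\ge0$, Cauchy--Schwarz and \eqref{odd} give
\[
 \sigma^2=\E\int u_z^2\,dz\ge t^{-1}\Bigl(\E\int u_z\,dz\Bigr)^2\ge16\theta^2t .
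\]
Hence (a) implies (b), by Theorem~\ref{main}. Because $\sigma\to\infty$, (b) implies (c). By \eqref{sixth}, the third powers of $(W-\mu)/\sigma$ are uniformly integrable, so (c) implies (d).

It remains to show that (d) implies (a). Below, $z=(x,s)$ and $z'=(y,s')$ range over $\cX\times[0,t)$. Define
\[
 \Gamma:=\int u_zD_zW\,dz,\qquad\Sigma:=\E\iint u_zu_{z'}\,|D^2_{xy}f(S_t)|\,dz\,dz' .
\]
Both $u_z$ and $D_zW$ are non-negative and non-increasing functions of $\eta$, and $D_{z'}u_z=0$ for $s<s'$. Hence $D_{z'}\Gamma\le-\int_{s<s'}u_z|D^2_{xy}f(S_t)|\,dz$. By Lemma~\ref{cov} and symmetry, it follows that $\Cov(W,\Gamma)\le-\Sigma/2$. Applying Lemma~\ref{cov} to $W$ and $(W-\mu)^2$, we find that
\[
 \E(W-\mu)^3=2\Cov(W,\Gamma)+\E\int u_z(D_zW)^2\,dz\le-\Sigma+b^3t .
\]
So (d) implies that $\Sigma=o(t^{3/2})$.

Next, $\Var(D_xf(S_t)\mid\cF_s)\le bu_z$, because $0\le D_xf\le b$. Since $D^2f$ has constant sign, Lemma~\ref{deriv} gives
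\[
 \E\Bigl[\int|D^2_{xy}f(S_t)|\,\nu(dy)\Bigm|\cF_s\Bigr]\le\Bigl(\frac{bu_z}{t-s}\Bigr)^{1/2}.
\]
Now $t^2|\rho''(t)|=\E\iint|D^2_{xy}f(S_t)|\,dz\,dz'$. Split this integral according to whether or not $u_z$ and $u_{z'}$ are both at least $\eps$. This gives
\[
 t^2|\rho''(t)|\le\eps^{-2}\Sigma+2t\int_0^t\Bigl(\frac{b\eps}{t-s}\Bigr)^{1/2}ds=\eps^{-2}\Sigma+4(b\eps)^{1/2}t^{3/2}.
\]
Dividing by $t^{3/2}$, and letting first $n\to\infty$ and then $\eps\to0$, we obtain (a). \qed

\section{Poisson process identities and moment bounds}\label{sec:aux}

The first lemma is the martingale representation and covariance identity of \citet{LaPe}.

\begin{lemma}\label{cov}
If $F$ and $G$ are square integrable functionals of $\eta$, then
\[
 F-\E F=\int\hD_zF\,\{\eta(dz)-dz\},\qquad\Cov(F,G)=\E\int\hD_zF\,\hD_zG\,dz .
\]
In the last integral, $\hD_zG$ may be replaced by $D_zG$ if the result converges absolutely.
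\end{lemma}

\begin{lemma}\label{conc}
Let $F$ be square integrable and $\cF_{2t}$-measurable, with $|\hD_zF|\le K$. Then $\Var F\le2K^2t$, and
\[
 \pr(|F-\E F|\ge y)\le2e^{-y^2/(8K^2t)}\qquad\text{for }0\le y\le4Kt .
\]
If $t\ge1$, then $\E(F-\E F)^6\le CK^6t^3$, for an absolute constant $C$.
\end{lemma}

\begin{proof}
The variance bound is immediate from Lemma~\ref{cov}. The stochastic integral in that lemma has an exponential supermartingale, with compensator $\int(e^{\alpha\hD_zF}-1-\alpha\hD_zF)\,dz$. For $|\alpha|\le1/K$, this is at most $2\alpha^2K^2t$, and so $\E e^{\alpha(F-\E F)}\le e^{2\alpha^2K^2t}$. Take $\alpha=\pm y/(4K^2t)$ for the tail bound, and $\alpha=\pm1/(Kt^{1/2})$ for the moment bound.
\end{proof}

\begin{lemma}\label{deriv}
Let $F$ be a function of configurations with bounded differences, let $S$ be fixed, and let $a>0$. Then
\[
 \frac{d}{da}\E F(S+S_a)=\E\int D_xF(S+S_a)\,\nu(dx)=a^{-1}\Cov\bigl(F(S+S_a),|S_a|\bigr).
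\]
In particular, the derivative is at most $\{\Var F(S+S_a)/a\}^{1/2}$ in absolute value.
\end{lemma}

\begin{proof}
Differentiate $\sum_{k\ge0}e^{-a}(a^k/k!)\,\E F(S+X_1+\dots+X_k)$ term by term, where the $X_i$ are independent with law $\nu$. The last assertion follows from Cauchy--Schwarz.
\end{proof}

\end{document}
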